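# Tensor t-structures on coherent complexes from Nakayama's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sahoo classified the tensor t-structures on the bounded derived category of a Noetherian scheme with a dualizing complex. We give a short direct proof that assumes no earlier classification or construction of perverse t-structures. The key point is that the perversity of a tensor t-structure is a supremum of top cohomological degrees and also, after adding one, an infimum of depths. The first description makes it monotone, and the second gives the Cousin condition.

## 1. Introduction

Let $X$ be a Noetherian scheme and $D=D^b_{\mathrm{coh}}(X)$. Tensor products are derived, and subcategories are strictly full.

A *t-structure* on $D$ is a pair $(\mathcal U,\mathcal V)$ with $\mathcal U[1]\subset\mathcal U$, $\mathcal V[-1]\subset\mathcal V$ and $\operatorname{Hom}(\mathcal U,\mathcal V)=0$, such that every $F\in D$ lies in a triangle $A\to F\to B$ with $A\in\mathcal U$ and $B\in\mathcal V$. Then $\mathcal V=\mathcal U^\perp$ and $\mathcal U={}^\perp\mathcal V$, and $\mathcal U$ is called an *aisle*. The t-structure is *tensor* if $\mathrm{Perf}^{\le0}\otimes\,\mathcal U\subset\mathcal U$, where $\mathrm{Perf}^{\le 0}$ consists of the perfect complexes with no cohomology in positive degrees.

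Write $x\rightsquigarrow y$ if $y\in\overline{\{x\}}$, and then put $\delta(x,y)=\operatorname{codim}(\overline{\{y\}},\overline{\{x\}})$. A *Thomason filtration* is a decreasing sequence $(\varphi(i))_{i\in\mathbb Z}$ of specialization-closed subsets of $X$. It is *Thomason–Cousin* if $x\rightsquigarrow y$ and $y\in\varphi(i)$ imply $x\in\varphi(i-\delta(x,y))$. Put
$$\mathcal U_\varphi=\{A\in D:\operatorname{Supp}H^i(A)\subset\varphi(i)\text{ for all }i\}.$$

**Theorem.** *Let $X$ be a Noetherian scheme.*

**(a)** *Every tensor t-structure on $D$ equals $(\mathcal U_\varphi,\mathcal U_\varphi^\perp)$ for a unique Thomason filtration $\varphi$, and this filtration is Thomason–Cousin.*

**(b)** *If $X$ has a dualizing complex and $\varphi$ is Thomason–Cousin, then $(\mathcal U_\varphi,\mathcal U_\varphi^\perp)$ is a tensor t-structure.*

*In particular, if $X$ has a dualizing complex and $\varphi$ is a Thomason filtration, then $\mathcal U_\varphi$ is an aisle if and only if $\varphi$ is Thomason–Cousin.*

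This is the main theorem of Sahoo [S], where a dualizing complex is assumed in both parts. Section 5 compares the formulations.

### Earlier proofs

Part (b) is due to Deligne and Bezrukavnikov [Be, AB]; see also Gabber [G] and Kashiwara [K]. The affine case of the whole theorem is due to Alonso, Jeremías and Saorín [AJS, Theorem 6.9], following work of Stanley [St].

Sahoo's proof passes to the unbounded category $D_{\mathrm{qc}}(X)$. It uses the classification of compactly generated tensor t-structures there [DS], a generation result from [Hr], and compatibility of truncation with restriction to open sets. It then invokes the affine theorem, which is the final result of [AJS].

The theorem has been extended to CM-excellent rings and schemes of finite dimension [T, CLMP] and to algebraic spaces [L]. The global proofs again combine an unbounded classification with an affine theorem. The unbounded classification has a new proof in [HHL]. We do not treat these extensions.

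### What is new

The contribution is the proof.

- **Part (a)** follows from one identity, (3) below, obtained by looking at one stalk of one triangle. This replaces the unbounded classification, the generation result, the restriction of t-structures and the affine theorem. It is the main simplification.
- **Part (b)** is proved by repeatedly replacing a top cohomology module $H$ by $\mathfrak mH$. From [Be], the shortest earlier proof I know, I borrow Noetherian induction and the device of dualizing a truncated dual. That proof also uses local cohomology, local duality, descent of complexes to closed subschemes, and a separate Noetherian induction for orthogonality. None of these is needed here.

### Background used

We use tensor–Hom adjunction and the fact that, for $A\in D^-_{\mathrm{coh}}$ and $B\in D^+_{\mathrm{coh}}$, the complex $R\mathcal Hom(A,B)$ lies in $D^+_{\mathrm{coh}}$ and has stalks $R\operatorname{Hom}_{\mathcal O_x}(A_x,B_x)$. Beyond such formalities we cite two standard facts. The first is used only for (a), and the second only for (b).

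**(P)** *For each coherent sheaf $N$ there are $P\in\mathrm{Perf}^{\le0}$ and a map $P\to N$ that is surjective on $H^0$.* If $X$ has an ample line bundle, take a sum of line bundles. In general this is a special case of approximation by perfect complexes [LN, Theorem 4.1].

**(D)** *If $\omega\in D$ is a dualizing complex, then $\mathbb D=R\mathcal Hom(-,\omega)$ preserves $D$, and $\mathrm{id}\to\mathbb D\mathbb D$ is an isomorphism on $D$. The same holds for $\omega_x$ over each local ring $\mathcal O_x$. Moreover $R\operatorname{Hom}_{\mathcal O_x}(k(x),\omega_x)\cong k(x)[-c(x)]$ for an integer $c(x)$.* See [Ha, V.2, V.3, V.7].

## 2. Top degree and depth

For $A\in D$, $B\in D^+_{\mathrm{coh}}(X)$ and $x\in X$, put
$$s_A(x)=\sup\{i:H^i(A)_x\ne0\},\qquad d_B(x)=\inf\{i:\operatorname{Ext}^i_{\mathcal O_x}(k(x),B_x)\ne0\}.$$
Thus $s_A$ has values in $\mathbb Z\cup\{-\infty\}$ and $d_B$ has values in $\mathbb Z\cup\{+\infty\}$. Inequalities between functions are pointwise, and adding an integer fixes $\pm\infty$.

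A complex of vector spaces is the sum of its shifted cohomology groups. So if $n=s_A(x)$ is finite, then
$$k(x)\otimes A_x\cong\bigoplus_{i\le n}T_i[-i],\qquad T_n=H^n(A)_x/\mathfrak m_xH^n(A)_x, \tag{1}$$
with each $T_i$ finite-dimensional over $k(x)$. By Nakayama's lemma, $T_n\neq0$.

The next two lemmas are classical; see [FI] for the first and [Ba] for the second. We include their proofs.

**Lemma 1.** *Let $A,B\in D$ and $C=R\mathcal Hom(A,B)$. Then $d_C=d_B-s_A$. Moreover, $H^i(C)=0$ for all $i\le0$ if and only if $s_A+1\le d_B$.*

*Proof.* If $A_x=0$, both sides of the formula are $+\infty$ at $x$. Otherwise adjunction and (1) give
$$\operatorname{Ext}^j(k(x),C_x)\cong\prod_{i\le n}\operatorname{Ext}^{j+i}(T_i,B_x).$$
Since $T_n\ne0$, this gives $d_C(x)=d_B(x)-n$.

If $C\neq0$, let $H^j(C)$ be its lowest nonzero cohomology sheaf. Then $d_C\ge j$. Equality holds at any associated point $x$ of $H^j(C)$, because $\operatorname{Ext}^j(k(x),C_x)=\operatorname{Hom}(k(x),H^j(C)_x)\ne0$. So $j\geq1$ if and only if $d_C\ge1$. This proves the second claim, which is trivial for $C=0$. ∎

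**Lemma 2 (Bass).** *Let $B\in D$ and $x\rightsquigarrow y$. If $\operatorname{Ext}^i(k(x),B_x)\ne0$, then $\operatorname{Ext}^{i+\delta(x,y)}(k(y),B_y)\ne0$. In particular, $d_B(y)\le d_B(x)+\delta(x,y)$.*

*Proof.* Using a longest chain from $x$ to $y$, we may assume $\delta(x,y)=1$. Let $\mathfrak p\subset R=\mathcal O_y$ be the prime corresponding to $x$, and choose $t\in\mathfrak m_y\setminus\mathfrak p$.

Suppose $\operatorname{Ext}^{i+1}(k(y),B_y)=0$. As $R/(\mathfrak p,t)$ has finite length, $\operatorname{Ext}^{i+1}(R/(\mathfrak p,t),B_y)=0$. The exact sequence
$$0\to R/\mathfrak p\xrightarrow{\,t\,}R/\mathfrak p\to R/(\mathfrak p,t)\to0$$
shows that $t$ acts surjectively on the finitely generated module $\operatorname{Ext}^i(R/\mathfrak p,B_y)$. By Nakayama's lemma this module is zero. Localizing at $\mathfrak p$ gives $\operatorname{Ext}^i(k(x),B_x)=0$. ∎

### Filtrations as functions

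The formulas $p(x)=\sup\{i:x\in\varphi(i)\}$ and $\varphi(i)=\{x:p(x)\ge i\}$ identify Thomason filtrations with the functions $p:X\to\mathbb Z\cup\{\pm\infty\}$ satisfying
$$p(x)\le p(y)\quad\text{whenever }x\rightsquigarrow y. \tag{M}$$
The Cousin condition becomes
$$p(y)\le p(x)+\delta(x,y)\quad\text{whenever }x\rightsquigarrow y. \tag{C}$$
Put
$$\mathcal U_p=\{A\in D:s_A\le p\}=\mathcal U_\varphi,\qquad \mathcal V_p=\{B\in D:d_B\ge p+1\}.$$

The class $\mathcal V_p$ is closed under $[-1]$ and extensions. The class $\mathcal U_p$ is closed under $[1]$ and extensions. It is also closed under tensoring with $P\in\mathrm{Perf}^{\le0}$, since $s_{P\otimes A}\le s_A$. As $\operatorname{Hom}(A,B)=\operatorname{Hom}(\mathcal O_X,R\mathcal Hom(A,B))$, Lemma 1 gives
$$\operatorname{Hom}(\mathcal U_p,\mathcal V_p)=0. \tag{2}$$

Finally, $\mathcal U_p$ determines $p$. Indeed, let $Z=\overline{\{x\}}$, always with its reduced structure. By (M), $\mathcal O_Z[-n]\in\mathcal U_p$ if and only if $n\le p(x)$. This proves the uniqueness in (a).

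## 3. Proof of (a)

Let $(\mathcal U,\mathcal V)$ be a tensor t-structure, and define $p=\sup_{A\in\mathcal U}s_A$. We claim that
$$p+1=\inf_{B\in\mathcal V}d_B. \tag{3}$$

**The inequality $\le$.** We first check the familiar internal form of orthogonality (compare [HHL, §1]). Let $A\in\mathcal U$, $B\in\mathcal V$ and $C=R\mathcal Hom(A,B)$. Suppose that $C$ has lowest nonzero cohomology sheaf $N=H^j(C)$ with $j\le0$. Choose $P\to N$ as in (P). The composite $P[-j]\to N[-j]\to C$ is nonzero on $H^j$. But $P[-j]\otimes A\in\mathcal U$, so
$$\operatorname{Hom}(P[-j],C)=\operatorname{Hom}(P[-j]\otimes A,B)=0,$$
a contradiction. Lemma 1 now gives $s_A+1\le d_B$.

**Equality.** Suppose the inequality is strict at $x$. Then there is an integer $n$ with $s_A(x)<n<d_B(x)$ for all $A\in\mathcal U$ and $B\in\mathcal V$. Let $Z=\overline{\{x\}}$ and take a triangle $A\to\mathcal O_Z[-n]\to B$ with $A\in\mathcal U$ and $B\in\mathcal V$. Its stalk at $x$ is
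$$A_x\to k(x)[-n]\to B_x.$$
The second map is zero because $n<d_B(x)$. Hence $H^n(A)_x$ surjects onto $k(x)$, contradicting $s_A(x)<n$. This proves (3).

**Conclusion.** Each $s_A$ satisfies (M), because coherent sheaves have closed support. Hence so does their supremum $p$. Each $d_B$ satisfies (C) by Lemma 2. Hence so does their infimum $p+1$, and so does $p$.

We have $\mathcal U\subset\mathcal U_p$ by definition and $\mathcal V\subset\mathcal V_p$ by (3). Then (2) gives $\mathcal U_p\subset{}^\perp\mathcal V=\mathcal U$. So $\mathcal U=\mathcal U_p$ and $\mathcal V=\mathcal U_p^\perp$. ∎

## 4. Proof of (b)

Let $p$ satisfy (M) and (C), and take $\omega$, $\mathbb D$ and $c$ as in (D). Note that $c=d_\omega$. Lemmas 1 and 2, applied with $B=\omega$, give
$$d_{\mathbb DG}=c-s_G\quad(G\in D),\qquad c(y)=c(x)+\delta(x,y)\quad(x\rightsquigarrow y). \tag{4}$$

By Section 2, it remains only to construct the truncation triangles for $(\mathcal U_p,\mathcal V_p)$. We measure the failure of $A\in D$ to lie in $\mathcal U_p$ by
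$$\ell_A(x)=\sum_{i>p(x)}\operatorname{length}_{\mathcal O_x}H^i(A)_x,\qquad W_A=\overline{\{x:\ell_A(x)\ne0\}}.$$
Thus $A\in\mathcal U_p$ if and only if $W_A=\emptyset$. Condition (M) will make this length finite where we need it, and condition (C) will let us lower it.

**Lemma 3.** *If $x$ is the generic point of an irreducible component of $W_A$, then $0<\ell_A(x)<\infty$.*

*Proof.* Suppose $H^i(A)_y\ne0$ with $i>p(y)$. Let $z$ be the generic point of any component of $\operatorname{Supp}H^i(A)$ through $y$. By (M), $p(z)\le p(y)<i$, so $\ell_A(z)>0$.

As $i$ and $y$ vary, only finitely many such points $z$ occur, so $W_A$ is the union of their closures. Hence $x$ is one of them, and $\ell_A(x)>0$.

Now take $y=x$. Any $z$ as above lies in $W_A$ and specializes to $x$, so $z=x$. Thus for $i>p(x)$ the module $H^i(A)_x$ is supported at most at the maximal ideal, and has finite length. ∎

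**Lemma 4.** *If $0<\ell_A(x)<\infty$, there is a triangle $A'\to A\to E$ in $D$ such that $E\in\mathcal V_p$, $\operatorname{Supp}E\subset\overline{\{x\}}$ and $\ell_{A'}(x)<\ell_A(x)$.*

*Proof.* Put $Z=\overline{\{x\}}$ and $n=s_A(x)$, so $n\ge p(x)+1$. Using the standard truncation, define
$$G=\tau^{\le c(x)-n}\,\mathbb D(\mathcal O_Z\otimes A),\qquad E=\mathbb DG.$$
Both lie in $D$ and are supported on $Z$. For $y\in Z$, (4) and (C) give
$$d_E(y)=c(y)-s_G(y)\ge c(y)-c(x)+n\ge\delta(x,y)+p(x)+1\ge p(y)+1.$$
Hence $E\in\mathcal V_p$.

The map $\mathcal O_X\to\mathcal O_Z$ induces $f:G\to\mathbb D(\mathcal O_Z\otimes A)\to\mathbb DA$. Complete $\mathbb Df:A\cong\mathbb D\mathbb DA\to E$ to a triangle $A'\to A\to E$.

We compute the stalk at $x$ using (1). The dual of the summand $T_i[-i]$ is concentrated in degree $c(x)-i$. The truncation therefore keeps exactly the dual of the top summand $T_n[-n]$. So $f_x$ is the dual of the composite
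$$\pi:A_x\to k(x)\otimes A_x\to T_n[-n].$$
By biduality, $A_x\to E_x$ is isomorphic to $\pi$.

On $H^n$, the map $\pi$ is the quotient map $H^n(A)_x\to T_n\neq0$. Thus $H^n(A')_x=\mathfrak m_xH^n(A)_x$, and $H^i(A')_x=H^i(A)_x$ for $i\ne n$. Since $n>p(x)$, we get $\ell_{A'}(x)<\ell_A(x)$. ∎

**The truncation triangle.** Fix $F\in D$, and consider all triangles $A\to F\to B$ in $D$ with $B\in\mathcal V_p$. One of them is $F\to F\to0$. As $X$ is Noetherian, there is a minimal set $W$ among the closed sets $W_A$ that occur. We must show that $W=\emptyset$.

Suppose not, and let $x$ be the generic point of a component of $W$. Among the triangles with $W_A=W$, choose one with $\ell_A(x)$ least. Lemmas 3 and 4 give a triangle $A'\to A\to E$.

Let $B'$ be the cone of the composite $A'\to A\to F$. The octahedral axiom gives a triangle $E\to B'\to B$, so $B'\in\mathcal V_p$. Thus $A'\to F\to B'$ is one of our triangles.

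The map $A'\to A$ is an isomorphism outside $\overline{\{x\}}\subset W$. Hence $W_{A'}\subset W$, and $W_{A'}=W$ by minimality. But $\ell_{A'}(x)<\ell_A(x)$, a contradiction.

So $(\mathcal U_p,\mathcal V_p)$ is a tensor t-structure, and in particular $\mathcal V_p=\mathcal U_p^\perp$. This proves (b).

The last sentence of the Theorem follows from (a) and (b), since every $\mathcal U_\varphi$ is stable under tensoring with $\mathrm{Perf}^{\le0}$. ∎

## 5. Remarks on the formulation

These remarks are not used in the proof.

**Perversities.** Conditions (M) and (C) say that $p$ and $c-p$ are monotone, that is, $p$ is a monotone and comonotone perversity. Depth is also the first nonvanishing degree of local cohomology, so $(\mathcal U_p,\mathcal V_p)$ is the perverse t-structure of [Be]. We have therefore also proved the description by perversities in [S, §4]. Infinite values of $p$ are constant on connected components, and account for the trivial t-structures there.

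**Codimension.** In [S], $\delta(x,y)$ is defined as the codimension and is also equated with $\dim\mathcal O_y-\dim\mathcal O_x$. These agree on irreducible catenary schemes. They differ on the union of a plane and a line meeting in one point. Part (a) shows that the codimension is the correct choice in general.

**Preaisles.** A *tensor preaisle* is a subcategory closed under $[1]$, extensions and tensoring with $\mathrm{Perf}^{\le0}$. In [S, §3.2] the theorem is phrased for a tensor preaisle $\mathcal U$ and the filtration $\varphi$ with $\mathcal U=\mathcal U_\varphi$. That is the last sentence of our Theorem.

It is also asserted in [S] that every tensor preaisle has this form, but this must be taken as a hypothesis. Over $k[t]/(t^2)$, the tensor preaisle $\mathrm{Perf}^{\le0}$ has the same supports in each degree as the standard aisle, yet it does not contain $k$. So it is not of the form $\mathcal U_\varphi$, and by (a) it is not an aisle. The classification of tensor t-structures is unaffected.
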